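# Natural maps and boundary maps without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Francaviglia's existence theorems for equivariant maps between real hyperbolic spaces and between their boundaries. The natural map with the sharp Jacobian bound is built directly from one orbit, with no boundary map. The new step is a reweighting of atoms that guarantees a barycentre and costs nothing in the derivative estimate. The boundary statements follow from averaging along rays and Lebesgue differentiation.

## 1. Introduction

Let $k,n\ge2$, let $\Gamma<\operatorname{Isom}(\mathbb H^k)$ be discrete, and let $\rho:\Gamma\to\operatorname{Isom}(\mathbb H^n)$ be any homomorphism. "Equivariant" means $\rho$-equivariant. Both spaces have a base point $o$, and $D_\xi$ denotes the Dirac mass at $\xi$. Put
$$|\gamma|=d(o,\gamma o),\qquad P(s)=\sum_{\gamma\in\Gamma}e^{-s|\gamma|},\qquad \delta=\inf\{s>0:P(s)<\infty\}.$$
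The group is of *divergence type* if $P(\delta)=\infty$. Groups of finite covolume are examples [N].

A *conformal measure* is a probability measure $\mu$ on $\partial\mathbb H^k$ such that
$$d(\gamma_*\mu)(z)=e^{-\delta b_z(\gamma o)}\,d\mu(z)\qquad(\gamma\in\Gamma),$$
where $b_z$ is the Busemann function vanishing at $o$. Patterson–Sullivan measures are conformal. We say that $\gamma_io\to z$ *conically* if the sequence converges to $z$ within bounded distance of the ray $[o,z)$. Such points $z$ form the conical limit set $\Lambda_c$.

Francaviglia's non-elementarity hypothesis is:

> **(N)** Every $\rho(\Gamma)$-orbit in $\partial\mathbb H^n$ has at least three points.

The existence results of [F] consist of one statement in the interior and two on the boundary. We prove all three.

**Theorem A** (natural maps; [F, Theorem 1.2]). *Assume (N). There is a smooth equivariant map $F:\mathbb H^k\to\mathbb H^n$ such that, for every $p\ge3$ and every orthonormal $p$-frame $e_1,\dots,e_p$ at any point,*
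$$\|dF(e_1)\wedge\dots\wedge dF(e_p)\|\le\Big(\frac{\delta}{p-1}\Big)^p .$$
*If equality holds, $dF$ is a homothety on the span of the frame.*

**Theorem B** (developing measures; [F, Theorem 1.1]). *Let $\rho$ be arbitrary and let $\mu$ be any finite Borel measure on $\partial\mathbb H^k$. There is an equivariant Borel map $z\mapsto\lambda_z\in\operatorname{Prob}(\partial\mathbb H^n)$, defined on an invariant Borel set of full $\mu$-measure.*

**Theorem C** (measurable extension; [F, Theorems 1.5 and 1.6]). *Assume (N), and that $\rho(\Gamma)$ fixes no point of $\mathbb H^n$. Let $\mu$ be a conformal measure.*

1. *There is a measurable equivariant map $f$ to $\partial\mathbb H^n$, defined almost everywhere on $\Lambda_c$, with the following property. For almost every $z\in\Lambda_c$, we have $\rho(\gamma_i)y\to f(z)$ whenever $y\in\mathbb H^n$ and $\gamma_io\to z$ conically. In particular, $F(\gamma_ix)\to f(z)$ for every equivariant $F:\mathbb H^k\to\mathbb H^n$ and every $x$.*
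2. *Every measurable, almost everywhere equivariant map $\lambda:\partial\mathbb H^k\to\operatorname{Prob}(\overline{\mathbb H}{}^n)$ satisfies $\lambda_z=D_{f(z)}$ almost everywhere on $\Lambda_c$.*
3. *If $\Gamma$ is of divergence type, then $\mu(\Lambda_c)=1$. Hence a measurable equivariant map $\partial\mathbb H^k\to\partial\mathbb H^n$ exists and is essentially unique.*

The statement in [F] does not explicitly exclude an interior fixed point or restrict uniqueness to $\Lambda_c$, but its proof does both. Section 6 shows that both are necessary.

### Previous proofs

Besson, Courtois and Gallot [BCG1, BCG2] introduced natural maps. They obtained the bound of Theorem A with $(1+\varepsilon)\delta$ in place of $\delta$, and the sharp bound for isomorphisms between convex cocompact groups.

The proofs of the sharp bound that I know all go through the boundary.

- Francaviglia first proves Theorem B for Patterson–Sullivan measures, by disintegrating and differentiating a limit measure.
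- For lattices and groups of divergence type, one can instead quote a boundary-map theorem such as that of Burger and Mozes [BM], which rests on amenability and double ergodicity. One then rules out large atoms. See [FS, Sa] for this route.

Both routes end by quoting the determinant inequality of [BCG1].

Theorem B also follows from amenability of the boundary action [A, K]. The proof of Theorem C in [F] uses maximal-function estimates, limits of barycentres and, in the divergence case, ergodicity of the geodesic flow. Kim and Zimmer [KZ] recently proved a far more general boundary-map theorem, with conical limits. It takes amenability and full measure of the conical limit set as inputs.

### What is new

**The proof of Theorem A is independent of Theorems B and C.** It uses no boundary map, disintegration, amenability or ergodicity. It does not distinguish divergence from convergence type, and it needs no modification of the Poincaré series.

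The only obstacle to taking barycentres of a limit of orbital measures is a boundary atom carrying at least half of the total mass $m$. Instead of ruling such atoms out, we replace the mass $u$ of every boundary atom by
$$\Big(\frac1u+\frac1{m-u}\Big)^{-1}.$$
This removes the obstacle and preserves the bound on logarithmic derivatives exactly. It also repairs a step in [F, §3]. There the measure is only checked not to be carried by two points, which does not ensure that it has a barycentre in $\mathbb H^n$. The determinant inequality is replaced by its scalar form, proved in one paragraph (Lemma 2).

For Theorems B and C the ideas are classical, and the contribution is a short, complete route through them.

- Averaging along rays is the idea behind boundary amenability [A, K].
- Conical differentiation is used in [F] and [KZ].
- Comparing $\gamma_i$ with $\gamma_ig$ appears in [F], and goes back to work of Furstenberg and of Guivarc'h and Raugi on random walks.
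- Theorem C(3) is due to Sullivan [Su]. Our covering proof is in the spirit of Tukia [T].

Beyond basic analysis and hyperbolic geometry, the proofs quote only Mazur's lemma (for B) and the Lebesgue–Besicovitch differentiation theorem (for C).

## 2. Two lemmas

We use the Klein model with $o=0$. The unit-speed geodesic from $o$ to a boundary point $\theta$ is $c_\theta(t)=(\tanh t)\theta$. For $\xi$ in the **closed** ball put
$$b_\xi(y)=\log\frac{1-y\cdot\xi}{\sqrt{1-|y|^2}}.$$
This function and all its $y$-derivatives are jointly continuous in $(y,\xi)$. For boundary $\xi$ it is the Busemann function. For interior $\xi$ it equals $\log\cosh d(y,\xi)-\log\cosh d(o,\xi)$.

The distance $r$ from a point satisfies $\operatorname{Hess}\cosh r=(\cosh r)\langle\cdot,\cdot\rangle$. So, for interior $\xi$ and then for all $\xi$ by continuity,
$$|db_\xi|\le1,\qquad \operatorname{Hess}b_\xi=\langle\cdot,\cdot\rangle-db_\xi\otimes db_\xi. \tag{1}$$
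In the same way, $b_{g\xi}\circ g-b_\xi$ is constant for every isometry $g$. For a unit vector $v$, we have $|db_\xi(v)|=1$ only if $\xi$ is one of the two ideal endpoints of the geodesic tangent to $v$.

Call a finite measure on $\overline{\mathbb H}{}^n$ *balanced* if every boundary point carries less than half of its total mass. The first lemma is the usual barycentre construction [DE, BCG1], carried out on the closed ball.

**Lemma 1.** *If $\beta$ is balanced, then $\Phi=\int b_\xi\,d\beta(\xi)$ has positive definite Hessian and a unique critical point $\operatorname{bar}\beta\in\mathbb H^n$. Moreover, $\operatorname{bar}(g_*\beta)=g\operatorname{bar}\beta$ for every isometry $g$.*

*Proof.* Normalise $\beta$ to have mass one. It is not carried by two boundary points, so the Hessian is positive definite by (1). Next,
$$\frac{b_\xi(c_\theta(t))}{t}=\frac{\log(\cosh t-(\theta\cdot\xi)\sinh t)}{t}\in[-1,1].$$
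As $t\to\infty$ this tends to $-1$ if $\xi=\theta$, and to $1$ otherwise. Hence $\Phi(c_\theta(t))/t\to1-2\beta\{\theta\}>0$.

The closed convex set $\{\Phi\le0\}$ therefore contains $o$ but no ray from $o$, so it is compact. Thus $\Phi$ has a minimum, which is its only critical point. Equivariance holds because $b_{g\xi}\circ g-b_\xi$ is constant. ∎

The second lemma is the inequality of [BCG1].

**Lemma 2.** *If $p\ge3$, $h_1,\dots,h_p>0$ and $\sum h_i\le1$, then*
$$\prod_{i=1}^p\frac{\sqrt{h_i}}{1-h_i}\le\Big(\frac{\sqrt p}{p-1}\Big)^p,$$
*with equality only if every $h_i=1/p$.*

*Proof.* Fix $0<\varepsilon\le1/p$ and maximise the product on the compact set $\{h_i\ge\varepsilon,\ \sum h_i\le1\}$. At a maximum the sum is $1$, since each factor is increasing. Suppose that the smallest coordinate $a$ is less than the largest coordinate $b$. Together they contribute the factor
$$\frac{q}{r+q^2},\qquad\text{where } q=\sqrt{ab},\quad r=1-a-b.$$
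There is a third coordinate, so $r\ge a>q^2$, and this factor has positive derivative in $q$. Moving $a$ and $b$ slightly towards each other, with their sum fixed, stays in the compact set and increases $q$. This contradicts maximality. So for every $\varepsilon$ the only maximiser is $(1/p,\dots,1/p)$. ∎

## 3. Proof of Theorem A

### Step 1: a limit of orbital measures

As in [P, F], for $s>\delta$ consider the probability measure
$$\eta^s=\frac1{Z(s)}\sum_{\gamma}(\cosh|\gamma|)^{-s}\,D_{(\gamma o,\,\rho(\gamma)o)}$$
on the compact space $\overline{\mathbb H}{}^k\times\overline{\mathbb H}{}^n$. Here $Z(s)$ is the normalising constant, and points of the product are written $(z,\xi)$. Let $\eta$ be a weak limit along some sequence $s\downarrow\delta$.

The measure
$$e^{-sb_z(x)}\eta^s=\frac1{Z(s)}\sum_\gamma(\cosh d(x,\gamma o))^{-s}\,D_{(\gamma o,\,\rho(\gamma)o)}$$
depends equivariantly on $x\in\mathbb H^k$. Along our sequence it converges to $e^{-\delta b_z(x)}\eta$, because the continuous densities converge uniformly in $z$. Let $\beta_x$ be the projection of $e^{-\delta b_z(x)}\eta$ to $\overline{\mathbb H}{}^n$. Then $\beta_{\gamma x}=\rho(\gamma)_*\beta_x$, and all the $\beta_x$ have the same null sets.

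### Step 2: reweighting the atoms

The set $A$ of atoms of $\beta_x$ in $\partial\mathbb H^n$ is independent of $x$, and hence invariant. By (N), it is empty or has at least three points. Let $m(x)$ be the total mass of $\beta_x$. Put $u_\xi(x)=\beta_x\{\xi\}$ for $\xi\in A$, and $u_\xi=0$ otherwise. Define a new equivariant family by
$$d\tilde\beta_x(\xi)=\Big(1-\frac{u_\xi(x)}{m(x)}\Big)\,d\beta_x(\xi).$$

*Each $\tilde\beta_x$ is balanced.* Only points $\xi\in A$ need checking. For every $\xi'\ne\xi$ we have $u_\xi+u_{\xi'}<m$, since $A$ contains a point other than $\xi$ and $\xi'$. That is, $1-u_{\xi'}/m>u_\xi/m$. Integrating over $\xi'\neq\xi$ gives
$$\tilde\beta_x\big(\overline{\mathbb H}{}^n\setminus\{\xi\}\big)>\frac{u_\xi}{m}(m-u_\xi)=\tilde\beta_x\{\xi\}.$$

*The derivative bound survives.* The measure $\tilde\beta_x$ is the projection of $w(x;\cdot)\,\eta$, where
$$w(x;z,\xi)=\begin{cases}e^{-\delta b_z(x)},&\xi\notin A,\\[4pt] \dfrac1{u_\xi(o)}\Big(\dfrac1{u_\xi(x)}+\dfrac1{m(x)-u_\xi(x)}\Big)^{-1},&\xi\in A.\end{cases}$$
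For positive functions $\varphi$ of $x$, the inequality $|d\varphi|\le\delta\varphi$ is preserved by sums, integrals and reciprocals. It holds for $e^{-\delta b_z}$ by (1). So it holds for $u_\xi$ and $m-u_\xi$, which are integrals of these functions. Therefore
$$|d\log w|\le\delta, \tag{2}$$
where the differential is taken in $x$.

For $\xi\in A$, the function $w$ is the product of $u_\xi/u_\xi(o)$, an average of functions $e^{-\delta b_z}$, and $1-u_\xi/m$. Hence every $x$-derivative of $w$ is locally bounded, uniformly in $(z,\xi)$. We may therefore differentiate under the integral sign as often as we like.

### Step 3: the Jacobian

Define $F(x)=\operatorname{bar}\tilde\beta_x$. This map is equivariant and is characterised by
$$\int (db_\xi)_{F(x)}\,w(x;z,\xi)\,d\eta=0. \tag{3}$$
It is smooth by Lemma 1 and the implicit function theorem. What remains is the computation of Besson, Courtois and Gallot, written in singular vectors.

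Fix $x$, and let $\mathbb E$ denote the mean for the probability measure proportional to $w(x;\cdot)\eta$. Differentiate (3) and use (1). For $e\in T_x\mathbb H^k$ and $v\in T_{F(x)}\mathbb H^n$ this gives
$$\langle dF(e),v\rangle-\mathbb E\big[db_\xi(dF(e))\,db_\xi(v)\big]=-\mathbb E\big[d\log w(e)\,db_\xi(v)\big]. \tag{4}$$

If $\delta=0$, then $F$ is constant by (2), and the theorem holds with homothety ratio $0$. Let $\delta>0$. We may assume that $dF$ is injective on the span of the given frame, since otherwise the wedge product vanishes. The norm of the wedge product depends only on this span. By singular value decomposition we may thus assume that $dF(e_i)=\sigma_iv_i$, with $\sigma_i>0$ and $v_1,\dots,v_p$ orthonormal. Put
$$a_i=\mathbb E\big[(d\log w(e_i))^2\big],\qquad h_i=\mathbb E\big[db_\xi(v_i)^2\big].$$
Then $\sum a_i\le\delta^2$ by (2), $\sum h_i\le1$ by (1), and $h_i<1$ by Lemma 1. Equation (4) and the Cauchy–Schwarz inequality give
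$$0<\sigma_i(1-h_i)\le\sqrt{a_ih_i}. \tag{5}$$
By the arithmetic–geometric mean inequality and Lemma 2,
$$\prod\sigma_i\le\prod\sqrt{a_i}\cdot\prod\frac{\sqrt{h_i}}{1-h_i}\le\Big(\frac{\delta}{\sqrt p}\Big)^p\Big(\frac{\sqrt p}{p-1}\Big)^p=\Big(\frac\delta{p-1}\Big)^p.$$
Equality forces $a_i=\delta^2/p$, $h_i=1/p$ and equality on the right of (5). Then $\sigma_i=\delta/(p-1)$ for every $i$. ∎

## 4. Proof of Theorem B

Fix $s>\delta$ and $\xi_0\in\partial\mathbb H^n$. Let $\nu_x$ be the probability measure proportional to $\sum_\gamma e^{-sd(x,\gamma o)}D_{\rho(\gamma)\xi_0}$. This family is equivariant, and $\nu_x\ge e^{-2sd(x,x')}\nu_{x'}$. Hence $\|\nu_x-\nu_{x'}\|\le4s\,d(x,x')$ in total variation. For $N\in\mathbb N$ set
$$\lambda^N_z=\frac1N\int_0^N\nu_{c_z(t)}\,dt .$$
The geodesics $\gamma c_z$ and $c_{\gamma z}$ have the same forward endpoint. So $d(\gamma c_z(t),c_{\gamma z}(t+\tau))\to0$ for some $\tau=\tau(\gamma,z)$. Thus, for every $\gamma$ and $z$,
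$$\|\rho(\gamma)_*\lambda^N_z-\lambda^N_{\gamma z}\|\le\frac{2|\tau|}N+\frac{4s}N\int_0^Nd\big(\gamma c_z(t),c_{\gamma z}(t+\tau)\big)\,dt\longrightarrow0. \tag{6}$$

Choose a dense sequence $(\phi_j)$ in the unit ball of $C(\partial\mathbb H^n)$. The affine map $\nu\mapsto(2^{-j}\int\phi_j\,d\nu)_j$ identifies $\operatorname{Prob}(\partial\mathbb H^n)$ with a compact convex subset of $\ell^2$. The maps $\lambda^N$ are then bounded in the Hilbert space $L^2(\mu;\ell^2)$, so a subsequence converges weakly. By Mazur's lemma there are finite convex combinations $\kappa^N$ of $\{\lambda^M:M\ge N\}$ that converge in norm. Pass to a subsequence converging almost everywhere.

The convergence in (6) also holds for $\kappa^N$. So if $\kappa^N_z\to\lambda_z$, then $\kappa^N_{\gamma z}\to\rho(\gamma)_*\lambda_z$. The Borel set on which $\kappa^N$ converges is therefore invariant, and the limit is equivariant on it. ∎

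## 5. Proof of Theorem C

First, $\rho(\Gamma)$ preserves no probability measure on $\overline{\mathbb H}{}^n$. The boundary atoms of mass at least $1/2$ of such a measure would form an invariant set of at most two points. By (N) this set is empty, so the barycentre would be an interior fixed point.

It follows that all $\rho(\Gamma)$-orbits are infinite. Also, $\Gamma$ preserves no probability measure on $\partial\mathbb H^k$, since integrating the family of Theorem B against it would give a $\rho(\Gamma)$-invariant one. In particular, $\delta>0$ and no conformal measure is a Dirac mass.

**Lemma 3.** *Let $\psi$ be bounded and measurable on $\partial\mathbb H^k$. For almost every $z$, we have $\int\psi\,d(\gamma_{i*}\mu)\to\psi(z)$ whenever $\gamma_io\to z$ conically.*

*Proof.* By the Lebesgue–Besicovitch theorem for finite Borel measures on $\mathbb R^k$ [EG, §1.7], almost every $z$ has the following property. For each $\varepsilon>0$ there is a closed Euclidean ball $B_0$ centred at $z$ such that
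$$\int_B|\psi-\psi(z)|\,d\mu\le\varepsilon\mu(B)\quad\text{for all closed balls }B\subset B_0\text{ centred at }z. \tag{7}$$
Choose $x_i\in[o,z)$ with $d(x_i,\gamma_io)\le C$. On the sphere put
$$K_i(\zeta)=e^{-\delta b_\zeta(x_i)}=\bigg(\frac{\sqrt{1-|x_i|^2}}{1-|x_i|\,z\cdot\zeta}\bigg)^{\delta}.$$
By (1), the measures $K_i\mu$ and $\gamma_{i*}\mu$ agree up to a factor of at most $e^{C\delta}$. So it suffices to show that $\int|\psi-\psi(z)|K_i\,d\mu\to0$.

Outside $B_0$, we have $K_i\to0$ uniformly. On $B_0$, the superlevel sets of $K_i$ are balls centred at $z$. Integrating (7) over the levels gives
$$\int_{B_0}|\psi-\psi(z)|K_i\,d\mu\le\varepsilon\int K_i\,d\mu\le\varepsilon e^{C\delta}.\qquad∎$$

### Parts (1) and (2)

Let $\lambda$ be any map as in (2), and put $\beta=\int\lambda_\zeta\,d\mu(\zeta)$. By equivariance, $\rho(\gamma)_*\beta=\int\lambda_\zeta\,d(\gamma_*\mu)(\zeta)$. Apply Lemma 3 to $\psi(\zeta)=\int\phi\,d\lambda_\zeta$ for a countable dense set of $\phi\in C(\overline{\mathbb H}{}^n)$. For almost every $z\in\Lambda_c$, this gives $\rho(\gamma_i)_*\beta\to\lambda_z$ along every sequence with $\gamma_io\to z$ conically.

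Fix such a point and such a sequence. For each $g\in\Gamma$, the sequence $\gamma_igo$ also converges conically to $z$. Hence
$$\rho(\gamma_i)_*\,\rho(g)_*\beta\longrightarrow\lambda_z\qquad\text{for every }g\in\Gamma. \tag{8}$$
No subsequence of $\rho(\gamma_i)$ converges to an isometry, because (8) would then make $\beta$ invariant.

Write each $\rho(\gamma_i)$ as a translation along a fixed axis, composed on both sides with orthogonal maps. This shows that every subsequence has a further subsequence converging pointwise on $\overline{\mathbb H}{}^n\setminus\{\xi^-\}$ to a constant $\xi^+$, for some $\xi^\pm\in\partial\mathbb H^n$. By (8) and dominated convergence,
$$\lambda_z\{\xi^+\}\ge1-\beta\{\rho(g)^{-1}\xi^-\}\qquad\text{for every }g\in\Gamma.$$
The orbit of $\xi^-$ is infinite, so the right side has supremum $1$. Thus $\lambda_z=D_{\xi^+}$. In particular, $\xi^+$ depends on neither the sequence nor the subsequence, so $\rho(\gamma_i)y\to\xi^+$ for all $y\in\mathbb H^n$.

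Taking $\lambda$ from Theorem B proves (1), with $f(z)=\xi^+$. This map is measurable and equivariant because $\lambda$ is. Since $\lim\rho(\gamma_i)y$ does not involve $\lambda$, part (2) follows too. ∎

### Part (3)

It suffices to show that every conformal measure $\mu$ has $\mu(\Lambda_c)>0$. Indeed, if the complement of $\Lambda_c$ had positive measure, the normalised restriction of $\mu$ to it would be a conformal measure contradicting this.

Let $O_\gamma$ be the shadow consisting of all $z$ such that $[o,z)$ meets the closed ball of radius $R$ about $\gamma o$. If $\zeta\notin\gamma^{-1}O_\gamma$, the ray from $\gamma^{-1}o$ to $\zeta$ misses the ball of radius $R$ about $o$. In the Klein model this ray is then a segment of Euclidean length at most $2/\cosh R$. So the complements of the sets $\gamma^{-1}O_\gamma$ have uniformly small diameter when $R$ is large. Since $\mu$ is not a Dirac mass, we can fix $R$ and $c>0$ such that
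$$c\le\mu(\gamma^{-1}O_\gamma)=\gamma_*\mu(O_\gamma)\le e^{\delta|\gamma|}\mu(O_\gamma)\qquad\text{for all }\gamma. \tag{9}$$

Fix $T$, and list the elements with $|g|\ge T$ in order of nondecreasing $|g|$. Keep an element if its shadow misses the shadows of all those already kept. Let $V$ be the set of kept elements.

For each listed $g$ there are $\gamma\in V$ with $|\gamma|\le|g|$ and a point $z\in O_\gamma\cap O_g$. The points $\gamma o$ and $go$ lie within $2R$ of $c_z(|\gamma|)$ and $c_z(|g|)$ respectively. Hence $|g|\ge|\gamma|+|\gamma^{-1}g|-4R$. For $s>\delta$ we obtain
$$\frac1{P(s)}\sum_{|g|\ge T}e^{-s|g|}\le e^{4Rs}\sum_{\gamma\in V}e^{-s|\gamma|}\le\frac{e^{4Rs}}c\,\mu\Big(\bigcup_{|\gamma|\ge T}O_\gamma\Big),$$
where the last step uses (9) and the disjointness of the kept shadows.

By divergence, the left side tends to $1$ as $s\downarrow\delta$. So the unions on the right have measure at least $ce^{-4R\delta}$ for every $T$. They decrease with $T$, and their intersection lies in $\Lambda_c$. ∎

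## 6. Comparison with the statements in [F]

Nothing in this section is used above.

**The extension outside $\Lambda_c$.** Theorem 1.5 of [F] assumes a developing family in which almost no $\lambda_z$ consists of two equal atoms, and defines the extension almost everywhere on the sphere. Given such a family, normalise it to have mass one. Send $z$ to $\operatorname{bar}\lambda_z$ if $\lambda_z$ is balanced, and otherwise to its unique atom of mass at least $1/2$. This map is measurable and equivariant. By Theorem C(2) it equals $f$ almost everywhere on $\Lambda_c$, so it is the required extension.

**In divergence type, $F$ is the classical natural map.** Assume the hypotheses of Theorem C(3). The first marginal $\mu$ of $\eta$ is then carried by the sphere and is conformal. The density of $(\gamma,\rho(\gamma))_*\eta$ with respect to $\eta$ depends only on $z$, so the conditional measures of $\eta$ over $\mu$ are equivariant. Theorem C(2) gives $\beta_x=f_*(e^{-\delta b_z(x)}\mu)$.

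If $\xi\in A$, then Lemma 3 for the indicator of $f^{-1}(\xi)$ gives a sequence with $\beta_o\{\rho(\gamma_i)^{-1}\xi\}\to1$. This is impossible, as $A$ has at least three points. So $A$ is empty and the reweighting changes nothing.

**Interior fixed points must be excluded from Theorem C.** A dense subgroup of $SO(n)$ satisfies (N) but preserves the round measure. The corresponding constant family violates (2).

**Uniqueness can fail outside $\Lambda_c$.** Take a closed hyperbolic surface of genus five, and a genus-two subsurface $W$ with one boundary curve. Let $\mathbb H^2/\Gamma$ be a $\mathbb Z^3$-cover that is trivial over $W$. Then $\Gamma$ is of convergence type [R], so $\mu(\Lambda_c)=0$ [Su].

Collapse the complement of one lift of $W$ to a point. This gives a map to a closed genus-two surface, and hence a surjection $\rho$ of $\Gamma$ onto a cocompact Fuchsian group. For $z\notin\Lambda_c$, the lifted map is eventually constant along $[o,z)$. Its value is $g(z)y_0$, where $y_0$ is a fixed lift of the collapsed point, $g(z)\in\rho(\Gamma)$ and $g(\gamma z)=\rho(\gamma)g(z)$. So $z\mapsto g(z)_*\nu$ is equivariant for every probability measure $\nu$ on the circle.
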